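\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hol}{\mathbf{hol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Common nets of Platonic solids and Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
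We construct a Jordan region in the plane which folds both to a cube and to a regular tetrahedron, and another which folds both to a regular octahedron and to a regular tetrahedron. The existence of a common net of the first kind was conjectured by Shirakawa, Horiyama and Uehara, in response to a question of Demaine and O'Rourke. The boundaries have area zero and infinite length, and are coded by the continued fractions of Hecke groups. Truncating the continued fractions gives polygons which fold to the cube and to tetrahedra arbitrarily close to the regular one. We do not decide whether an exact polygonal example exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we show that the surface of one Platonic solid can be cut open, laid flat in a single piece without overlap, and folded up again into a different Platonic solid.

Let $P$ be the surface of a convex polyhedron. A \emph{cut tree} is a finite tree, topologically embedded in $P$, which contains every vertex of $P$. Its complement is flat and simply connected, so it has a developing map to the plane. If this map is a bijection onto the interior of a closed Jordan region $N$, we call $N$ a \emph{net} of $P$. Nets are often called unfoldings, but that word has another meaning in the theory of translation surfaces.

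Nets of the Platonic solids were drawn by D\"urer in 1525. The same region can be a net of several polyhedra, and the book of Demaine and O'Rourke \cite{DO} contains many examples. It asks \cite[Open Problem 25.6]{DO} whether some polygon is a net of two different Platonic solids, and in particular of the cube and the regular tetrahedron.

The tetrahedron is the natural candidate, because its nets tile the plane by half-turns. The same holds for every tetrahedron with four congruent faces; see Akiyama \cite{Aki}. In 2010, Horiyama and Uehara \cite{HU} showed that no net obtained by cutting another Platonic solid along its edges folds to the regular tetrahedron. A year later, Shirakawa, Horiyama and Uehara \cite{SHU} allowed the cuts to cross faces. They gave a procedure which moves the centers of the half-turns on a net of the cube and then repairs the boundary. By computer they reached a tetrahedron which is regular up to an error below $10^{-1795}$. They observed that the shape of the boundary follows a continued fraction, and conjectured that an exact common net, with infinitely many corners, is obtained in the limit.

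Recently, Demaine and Kamata \cite{DK} proved that almost all pairs of convex polyhedra have no common polygonal net. To our knowledge, no two Platonic solids have been shown to share a net of any kind. Our main result gives the net whose existence was conjectured in \cite{SHU}.

\begin{theorem}\label{thm:cube}
There is a Jordan region, with boundary of area zero, which is a net of both the cube and the regular tetrahedron.
\end{theorem}

The same construction applies to the octahedron, where the curved part of the boundary is self-similar.

\begin{theorem}\label{thm:octa}
There is a Jordan region, with boundary of area zero, which is a net of both the regular octahedron and the regular tetrahedron.
\end{theorem}

\begin{remark}
In each folding, the boundary is divided into finitely many arcs, which are glued in pairs by rigid motions. However, the regions are not polygons (Remark \ref{rem:length}). So these theorems answer the question of \cite{DO} when the cuts may be arbitrary arcs, but not as it was stated for polygons. Our curves also differ from those of \cite{SHU}, and we make no claim about the limit of their particular procedure.
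\end{remark}

For polygons, we show that the error can be made arbitrarily small.

\begin{theorem}\label{thm:polygon}
For every $\eta>0$ there is a polygon which is a net of the unit cube and of a tetrahedron whose edge lengths differ from one another by less than $\eta$. The same holds with the regular octahedron in place of the cube.
\end{theorem}

One step of our proof draws on the work of Athreya, Aulicino and Hooper \cite{AAH} on geodesics. They pass from a Platonic solid to a branched cover of a small lattice surface, which is a torus for the solids considered here. They then use the fixed points of the half-turn of the base, and the action of its affine group on the monodromy. We use the covering in the opposite direction, to recognize a solid from a gluing whose cuts are too irregular to follow. Two other features resemble theirs. First, the fixed points of half-turns become the vertices of the tetrahedron. Second, the two gluings of a boundary curve generate a rotation of a circle, that is, a direction on a torus. Dehn twists of this torus act on the holonomies of the boundary arcs through a Hecke group, and the curves are coded by Rosen's continued fractions \cite{Ros}. We write this action directly in terms of words, so the proofs need no theory of translation surfaces.

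Two difficulties remain once the curves are constructed:
\begin{itemize}
\item The curves must be simple, and a straight cut must reach a center of symmetry without crossing them. This can fail if a curve spirals around its center. In \S\ref{sect:embedded} we show that the spiraling is governed by the parities of the partial quotients.
\item For the cube, the required displacement of the centers is an irrational number whose continued fraction we cannot control. In \S\ref{sect:cube} we write it as a sum of two continued fractions with large partial quotients of the right parities, one for each end of the cube.
\end{itemize}

The plan of moving the centers, and of keeping two straight sides which can be reglued with any offset, follows \cite{SHU}. Similar identities between palindromes appear in the study of polyominoes which tile in two ways \cite{BBGL}. Sums of restricted continued fractions go back to Hall \cite{Hall} and Cusick \cite{Cus}, and our alternating choice of partial quotients is modeled on an algorithm of Shulga \cite{Shu}.

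\subsubsection*{Organization}
In \S\ref{sect:nets}, we reduce the theorems to the construction of certain periodic curves, which we call zigzags. In \S\ref{sect:zigzags}, we associate a zigzag to a continued fraction. In \S\ref{sect:embedded}, we prove that it is simple and find lines which meet it only once. We treat the octahedron in \S\ref{sect:octa}, the cube in \S\ref{sect:cube}, and polygons in \S\ref{sect:polygons}.

\section{Nets and branched covers}\label{sect:nets}

In this section, we describe the surfaces obtained by gluing a Jordan region (\S\ref{sect:gluing}), introduce zigzags (\S\ref{sect:paths}), and give a criterion for a region between two zigzags to be a common net (\S\ref{sect:criterion}).

\subsection{Gluing a Jordan region}\label{sect:gluing}

\begin{lemma}\label{lem:gluing}
Let $G$ be a discrete cocompact group of orientation preserving isometries of $\bC$, and let $N$ be a closed Jordan region whose boundary has area zero. Suppose that $\partial N$ is divided into finitely many arcs, matched in pairs by elements of $G$ which reverse the boundary orientation. Let $M$ be the closed surface obtained by gluing the matched arcs.

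Then the natural map $M\to\bC/G$ is a branched covering. With the pulled back metric, $M$ is a Euclidean cone surface with the same area as $N$, and its cone points are among the images of the endpoints of the arcs. If $M$ is isometric to the surface of a convex polyhedron, then $N$ is a net of that polyhedron.
\end{lemma}

\begin{proof}
Let $z$ be an interior point of one of the arcs, and let $g\in G$ carry the matching arc onto it. By the Schoenflies theorem, $z$ has a small disc neighborhood which the arc divides in two and which meets $\partial N$ and $\partial(gN)$ only in that arc. By the hypothesis on orientations, one part lies in $N$ and the other in $gN$. This gives a flat chart of $M$ at $z$.

Hence $M\to\bC/G$ is a local homeomorphism outside a finite set. Its fibers are finite because $N$ is compact. So it is a finite covering over the complement of a finite set, and thus a branched covering. The statements about the metric follow. If $M$ is a sphere, the image of $\partial N$ is a connected graph whose complement is a disc, so it is a tree. It contains the cone points, and its complement develops bijectively onto the interior of $N$.
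\end{proof}

\subsection{Paths and zigzags}\label{sect:paths}

\subsubsection*{Constants}
From now on $P$ is the cube or the regular octahedron, and $\delta$, $\lambda$ and $\nu$ are given by Table \ref{table:constants}. We set
\[
\zeta=e^{i\delta},\qquad \ep=\zeta^2,\qquad w=\frac{\zeta}{\lambda}=\frac12+\frac i2\tan\delta,\qquad \theta=\pi-2\delta=\frac{2\pi}{\nu+1}.
\]
The lattice $\bZ w+\bZ\bar w$ is the vertex set of a tiling by squares or by equilateral triangles with side $1/\lambda$. We scale $P$ to have this edge length. Its area is then $\nu\tan\delta$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
$P$ & $\delta$ & $\lambda=2\cos\delta$ & $\nu$ & Area\\
\hline
Cube & $\pi/4$ & $\sqrt2$ & $3$ & $3$\\
Octahedron & $\pi/6$ & $\sqrt3$ & $2$ & $2/\sqrt3$
\end{tabular}
\vspace{0.5em}
\caption{Constants attached to the two solids.}
\label{table:constants}
\end{table}

\subsubsection*{Paths}
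A \emph{path} is a continuous map $X:[0,L]\to\bC$ with $X(0)=0$. Its \emph{duration} is $|X|=L$, its \emph{holonomy} is $\hol(X)=X(L)$, and its \emph{chord} is the segment joining its endpoints. We write $XY$ for $X$ followed by a translate of $Y$. A complex scalar multiplies only the path written immediately after it. Subpaths are considered up to translation.

The \emph{reverse} of $X$ is $X^R(t)=X(L)-X(L-t)$. It has the same holonomy as $X$, and $(XY)^R=Y^RX^R$. We call $X$ a \emph{palindrome} if $X^R=X$. A palindrome is preserved by the half-turn about its midpoint. We write $X^\infty$ for the bi-infinite periodic path which agrees with $X$ on $[0,L]$; its \emph{initial segments} are its subpaths starting at time $0$.

\begin{definition}
A \emph{zigzag} is a curve $\Gamma(X)=(X\cdot\bar\ep X^R)^\infty$, where $\hol(X)=w$. A \emph{center} of a zigzag is a point $c$ on it, with $\Im c=\frac12\Im w$, such that the half-turn about $c$ preserves it.
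\end{definition}

Since $w+\bar\ep w=1$, a zigzag is invariant under translation by $1$. It passes alternately through its \emph{valleys} $\bZ$ and its \emph{peaks} $w+\bZ$. When $X$ is a segment, we obtain the \emph{straight zigzag} $Z$.

\subsection{A criterion for a common net}\label{sect:criterion}

Let $\Gamma$ and $\Gamma'$ be zigzags with centers $c$ and $c'$. Turn the second one over by setting $\Gamma^-=\bar w-\Gamma'$ and $c^-=\bar w-c'$. Let
\begin{equation}\label{eq:u}
u=c-c^-=c+c'-\bar w,
\end{equation}
so that $\Im u=\tan\delta$, and let $\ell$ be the line through $c$ and $c^-$.

\begin{proposition}\label{prop:criterion}
Suppose that $\Gamma$ and $\Gamma^-$ are simple curves of area zero, that $\Gamma^-$ lies strictly below $\Gamma$, and that $\ell$ meets each of them exactly once. Let $N$ be the Jordan region bounded by $\Gamma$, $\Gamma^-$, $\ell$ and $\ell+\nu$. Then:
\begin{enumerate}
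\item $N$ is a net of $P$.
\item If the triangle with vertices $0,u,v$ is acute and has area $\frac14\nu\tan\delta$, then $N$ is a net of the tetrahedron whose faces are four copies of this triangle.
\end{enumerate}
In particular, $N$ is a net of the regular tetrahedron if $\sqrt3\,|u|^2=\nu\tan\delta$.
\end{proposition}

\begin{proof}
Gluing the straight sides of $N$ by translation gives the annulus between $\Gamma$ and $\Gamma^-$ in $\bC/\nu\bZ$. The half-turn about $c$ exchanges the two sides of $\Gamma$, so replacing $\Gamma$ by the horizontal line through $c$ does not change the area. The same holds for $\Gamma^-$. Thus $N$ has area $\nu\Im u=\nu\tan\delta$.

(1) Write $\Gamma=\Gamma(X)$. The arcs which leave a valley $l$ toward the preceding and the following peak are $t\mapsto l-\bar\ep X(t)$ and $t\mapsto l+X(t)$. The rotation about $l$ through $\pi+2\delta=2\pi-\theta$ carries the first to the second. We glue by these rotations. This closes the upper boundary of the annulus to a star with $\nu$ arms, in which all peaks are identified. We close the lower boundary in the same way, and obtain a sphere $M$. All the gluing maps preserve the tiling with vertex set $\bZ w+\bZ\bar w$, so Lemma \ref{lem:gluing} applies to the group of orientation preserving symmetries of this tiling.

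A counterclockwise loop in $M$ about a valley runs through the annulus from the first arc to the second. So the cone angle there is congruent to $2\pi-\theta$ modulo $2\pi$. A loop about the whole star has trivial rotational holonomy, so the angle at the peak is congruent to $\nu\theta=2\pi-\theta$. The same holds for the lower star, and all other angles are multiples of $2\pi$. Cone angles are positive. Hence $2\nu+2$ points have curvature at most $\theta$, and all others have curvature at most $0$. Since $(2\nu+2)\theta=4\pi$, the Gauss--Bonnet formula forces equality everywhere.

The cone points lie over vertices of the tiling, so the tiling pulls back to a tiling of $M$. By area, it consists of $6$ squares or of $8$ triangles. By Euler's formula it has $2\nu+2$ vertices, which are therefore exactly the cone points. So three squares, or four triangles, meet at every vertex. A sphere tiled in this way is the cube or the octahedron, respectively.

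(2) Let $A=c+\nu/2$ and $\Lambda=\bZ u+\bZ v$, and let $G$ be generated by the half-turns about the points of $A+\Lambda$. Its translation subgroup is $2\Lambda$, and $\bC/G$ is the tetrahedron in the statement.

The half-turn about $A$ is the half-turn about $c$ followed by translation by $\nu$. So it preserves the upper side of $N$ and exchanges its two halves. We glue these halves, and we fold the lower side in the same way about $A-u=c^-+\nu/2$.

The parallelogram spanned by $u$ and $\nu/2$ has the same area as the one spanned by $u$ and $v$. Hence $\nu/2\in\pm v+\bR u$, and the line $\ell=A-\nu/2+\bR u$ contains a point $B$ of $A+\Lambda$. The half-turn about $A$ carries the right side of $N$ to the segment from $c+u$ to $c$. The left side is the segment from $c$ to $c-u$. Together these segments make up the circle $\ell/2u\bZ$, with consistent orientations. The half-turn about $B$ acts on this circle as a reflection. After a finite subdivision, it therefore matches the straight sides in pairs by elements of $G$ which reverse orientation.

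By Lemma \ref{lem:gluing}, the glued surface is a branched cover of $\bC/G$. The two surfaces have the same area, so the covering is an isometry.
\end{proof}

\section{Zigzags from continued fractions}\label{sect:zigzags}

The centers of the straight zigzag are the midpoints of its edges. In this section, we construct zigzags whose centers are displaced horizontally by the value of a continued fraction.

\subsection{Balanced pairs}

\begin{definition}
A pair of paths $(J,D)$ is \emph{balanced} if there are palindromes $S$ and $S_*$ with
\[
J=S\cdot D=\ep D\cdot S_*.
\]
\end{definition}

For a balanced pair we define two more palindromes, $U=D^RSD$ and $U_*=\ep D\cdot S_*\cdot\ep D^R$. Since $J^R=D^RS=S_*\cdot\ep D^R$, we have
\begin{equation}\label{eq:four}
\ep J\cdot J^R=\ep S\cdot U_*,\qquad
J^R\cdot\ep J=S_*\cdot\ep U,\qquad
\ep J^R\cdot J=\ep U\cdot S_*,\qquad
J\cdot\ep J^R=U_*\cdot\ep S.
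\end{equation}
These four paths are cyclic shifts of one another. Each is a period of $\ep\Gamma(J)$, where
\begin{equation}\label{eq:gamma}
\Gamma(J)=(J\cdot\bar\ep J^R)^\infty=(S\cdot D\cdot\bar\ep S_*\cdot D^R)^\infty.
\end{equation}
The curve \eqref{eq:gamma} is symmetric about the midpoint of each factor $S$ and of each factor $\bar\ep S_*$. We say that these midpoints have \emph{type} $+1$ and $-1$, respectively, and we keep these types on rotated and rescaled copies of the curve.

\begin{lemma}\label{lem:step}
Let $(J',D')$ be balanced, let $n\ge1$, and let $e=\pm1$. Put $D=J'^R$ if $e=1$, and $D=J'$ if $e=-1$. Then there is a path $J$ such that $(J,D)$ is balanced and:
\begin{enumerate}
\item $\hol(J)=n(1+\ep)\hol(J')+e\,\ep\,\hol(D')$ and $|J|=2n|J'|+e|D'|$.
\item $U=D^RJ$ is an initial segment of $(D^R\cdot\ep D)^\infty$, and $U_*$ is an initial segment of $(\ep D\cdot D^R)^\infty$. In particular, both are subpaths of $\ep\Gamma(J')$.
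\item In $\ep\Gamma(J')$, the midpoint of $U$ has type $(-1)^{n-1}$ and the midpoint of $U_*$ has type $(-1)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:four}, we have factorizations into palindromes $\ep D\cdot D^R=pq$ and $D^R\cdot\ep D=p_*q_*$, where
\[
(p,q,p_*,q_*)=\begin{cases}
(\ep U',\,S'_*,\,U'_*,\,\ep S')&\text{if }e=1,\\
(\ep S',\,U'_*,\,S'_*,\,\ep U')&\text{if }e=-1.
\end{cases}
\]
In both cases $pD=\ep D\cdot p_*$. Indeed, both sides equal $\ep J'^R\cdot\ep D'\cdot J'^R$ when $e=1$, and both equal $\ep S'\cdot\ep D'\cdot S'_*$ when $e=-1$. Define the palindromes $S=(pq)^{n-1}p$ and $S_*=(p_*q_*)^{n-1}p_*$, and put
\[
J=SD=(\ep D\cdot D^R)^{n-1}\cdot\ep D\cdot p_*=\ep D\cdot S_*.
\]
Then $(J,D)$ is balanced. Statement (1) follows from $\hol(p_*)=\hol(J')+e\,\ep\,\hol(D')$ and $|p_*|=|J'|+e|D'|$.

Since $p_*$ is an initial segment of $D^R\cdot\ep D$, the path $J$ is an initial segment of $(\ep D\cdot D^R)^\infty$. This gives (2) for $U=D^RJ$. As $U=U^R$ begins with $J^R$, it also gives (2) for $U_*=\ep D\cdot J^R$.

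The midpoint of $U$ is that of $S$. This is the midpoint of a factor $p$ if $n$ is odd, and of a factor $q$ if $n$ is even. The same holds for $U_*$ with $p_*$ and $q_*$. For either value of $e$, the midpoints of $p$ and $q_*$ have type $+1$, and those of $q$ and $p_*$ have type $-1$. This proves (3).
\end{proof}

\begin{example}
Write the digit $k$ for a unit segment in direction $\ep^k$. Start with $J'=0$ and $D'$ empty, and take $n=2$ and $e=1$. We get $J=1010$ and $D=0$. A second step with the same $n$ and $e$ gives $D=0101$ and
\[
J=1212101012121\cdot0101=1212\cdot1010121210101.
\]
\end{example}

\subsection{Finite continued fractions}

A finite or infinite sequence of integers $\bm=(m_0,m_1,\dots)$ is \emph{admissible} if $|m_k|\lambda\ge10/3$ for all $k$. In particular $|m_k|\ge2$. Each map $y\mapsto1/(m_k\lambda+y)$ is then a contraction of $[-\frac13,\frac13]$ into itself, with ratio at most $\frac19$. So the continued fraction
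\[
[\bm]=\cfrac{1}{m_0\lambda+\cfrac{1}{m_1\lambda+\cdots}}
\]
converges. The empty sequence has value $0$. We put
\[
n_k=|m_k|,\qquad e_k=\operatorname{sign}(m_km_{k+1}),\qquad x_k=\big|[m_k,m_{k+1},\dots]\big|,
\]
with $e_k=1$ if $m_k$ is the last term. Then $x_k=1/(n_k\lambda+e_kx_{k+1})\le\frac13$.

Suppose first that $\bm$ has finite length $K$. We define balanced pairs $(J_k,D_k)$ for $k=K,\dots,0$, with
\begin{equation}\label{eq:normal}
|J_k|=1,\qquad\hol(J_k)=w,\qquad\hol(D_k)=d_k:=x_k/\lambda.
\end{equation}
Let $J_K$ be a segment and let $D_K$ have duration zero. Given $(J_{k+1},D_{k+1})$, multiply both paths by $x_k\bar\zeta$, and multiply their durations by
\[
r_k=\frac1{2n_k+e_k|D_{k+1}|}\le\frac13.
\]
Then apply Lemma \ref{lem:step} with $n=n_k$ and $e=e_k$. The resulting pair $(J_k,D_k)$ has $|D_k|=r_k$. It satisfies \eqref{eq:normal}, because $1+\ep=\lambda\zeta$ gives $\hol(J_k)=x_k(n_k\lambda+e_kx_{k+1})w$.

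\subsubsection*{Links, pieces and blocks}
Let $\Gamma_k=\Gamma(J_k)$. We call the factors $D$ and $D^R$ in \eqref{eq:gamma} the \emph{links} of $\Gamma_k$. Their chords are horizontal, have length $d_k$, and end at the peaks and valleys. The midpoints of these chords are the corners of the curve $Z-d_k/2$, which we call the \emph{skeleton} of $\Gamma_k$.

A \emph{piece} is a subpath running from the start of one link to the end of the next. So a piece is a copy of $U$, which has type $+1$, or of $\bar\ep U_*$, which has type $-1$. A piece of type $\sigma$ corresponds to an edge of the skeleton with direction $\zeta^\sigma$ and length $1/\lambda$. The piece and the edge have the same midpoint, which is a center of $\Gamma_k$. A subpath which contains no whole link lies in a single piece.

For $k<K$, Lemma \ref{lem:step} gives two descriptions of a piece of type $\sigma$.
\begin{enumerate}
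\item[(P1)] It is a subpath of $x_k\zeta^\sigma\Gamma_{k+1}$, with durations multiplied by $r_k$. Its midpoint is a center of that curve of type $(-1)^{m_k-1}\sigma$.
\item[(P2)] It is an initial segment of an infinite string of \emph{blocks}. The blocks are congruent to $x_kJ_{k+1}$ and have holonomies $d_k,\ep^\sigma d_k,d_k,\ep^\sigma d_k,\dots$. The first block is the link. It is followed within the piece by $b_k$ whole blocks and by a remainder of smaller duration than a block, where $b_k=2n_k$ if $e_k=1$ and $b_k=2n_k-1$ if $e_k=-1$.
\end{enumerate}

\begin{lemma}\label{lem:estimates}
Let $h=\sqrt2/4$.
\begin{enumerate}
\item The path $J_k$ lies within distance $h/\lambda$ of its chord. Hence each block of $\Gamma_k$ lies within distance $hd_k$ of its chord.
\item Each piece of $\Gamma_k$ lies within distance $0.57/(2\lambda)$ of its edge of the skeleton.
\end{enumerate}
\end{lemma}

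\begin{proof}
Both statements are clear for $k=K$, and we use downward induction. Each block in (P2) advances by $d_k\lambda/2$ in the direction $\zeta^\sigma$. Since $x_{k+1}\le\lambda/2$, we have
\begin{equation}\label{eq:advance}
b_k\,d_k\lambda/2\le d_k(n_k\lambda+e_kx_{k+1})=1/\lambda.
\end{equation}
The path $J_k$ is the piece $U$ with its first link removed. So it is covered by its $b_k$ whole blocks together with its final link. By \eqref{eq:advance}, their chords project orthogonally into the chord of $J_k$, and they lie within distance $d_k\sin\delta$ of it. By induction, $J_k$ lies within distance
\[
d_k(\sin\delta+h)\le\frac1{3\lambda}\Big(\frac{\sqrt2}2+\frac{\sqrt2}4\Big)=\frac h\lambda
\]
of its chord. This proves (1).

The first $b_k+1$ blocks of a piece cover more than half of its duration. By \eqref{eq:advance}, the midpoints of their chords lie on the edge of the skeleton. Each block lies within distance $d_k(\frac12+h)$ of the midpoint of its chord, and
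\[
d_k\Big(\frac12+h\Big)\le\frac{1+2h}{3}\cdot\frac1{2\lambda}<\frac{0.57}{2\lambda}.
\]
The piece and the edge are symmetric about the same point, so (2) follows.
\end{proof}

\subsection{Infinite continued fractions}

\begin{proposition}\label{prop:limit}
For an infinite admissible sequence there are balanced pairs $(J_k,D_k)$, $k\ge0$, which satisfy \eqref{eq:normal}, \textup{(P1)}, \textup{(P2)} and the conclusions of Lemma \ref{lem:estimates}, with $0<r_k\le\frac13$. The curves $\Gamma_k$ have area zero.
\end{proposition}

\begin{proof}
Perform the construction for the first $K$ terms. Let $k\le l<K$. By repeated use of (P1), a subpath of $\Gamma_k$ of duration less than $r_k\cdots r_l$ is a copy, scaled by $x_k\cdots x_l\le3^{k-l-1}$, of a subpath of $\Gamma_{l+1}$ of duration less than $1$. By Lemma \ref{lem:estimates}, the latter has diameter bounded by an absolute constant. Also $r_j\ge1/(2n_j+1)$ for every $K$. So for fixed $k$, the paths $J_k$ obtained as $K$ varies are equicontinuous.

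By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence of values of $K$ along which every $J_k$ converges uniformly and every $r_k$ converges. The numbers $x_k$ converge to those of the infinite sequence. The identities in Lemma \ref{lem:step} are equalities between rescaled subpaths with converging endpoints, so they pass to the limit. So do the estimates.

Finally, $J_k$ is covered by at most $2n_k+1$ copies of $x_kJ_{k+1}$. With $s=n_k\lambda\ge10/3$ we have
\[
(2n_k+1)x_k^2\le\frac{\sqrt2\,s+1}{(s-\frac13)^2}<\frac23.
\]
The areas of the sets $J_k$ are bounded, and each is at most $\frac23$ of the next. So they vanish.
\end{proof}

\begin{definition}
For an admissible sequence $\bm$, let $\Gamma_\bm=\Gam(J_0^R)$ if $m_0>0$ and $\Gamma_\bm=\Gamma(J_0)$ if $m_0<0$. For the empty sequence, let $\Gamma_\bm=Z$.
\end{definition}

By \eqref{eq:gamma}, $\Gamma(J_0^R)=(D^R\cdot S\cdot D\cdot\bar\ep S_*)^\infty$ is the translate $\Gamma_0+d_0$. The midpoint of $S$ in $\Gamma_0$ is $(w-d_0)/2$. So for either sign of $m_0$, the zigzag $\Gamma_\bm$ has the centers
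\begin{equation}\label{eq:centers}
c_l(\bm)=\frac w2+\frac{[\bm]}{2\lambda}+\frac l2,\qquad l\in\bZ,
\end{equation}
and $c_l(\bm)$ has type $(-1)^l$.

\section{Simplicity and transversals}\label{sect:embedded}

In this section, we verify the geometric hypotheses of Proposition \ref{prop:criterion}. In Propositions \ref{prop:simple} and \ref{prop:line}, we confine an unwanted intersection to a single piece and then pass to the next level by (P1).

\subsection{Simplicity}

\begin{proposition}\label{prop:simple}
For admissible sequences $\bm$ and $\bm'$, the curve $\Gamma_\bm$ is simple, and $\bar w-\Gamma_{\bm'}$ lies strictly below it.
\end{proposition}

\begin{proof}
Consider a link of $\Gamma_k$ with $d_k>0$, and let $z$ be the midpoint of its chord. Since $\Re\ep\ge0$, the chords of the blocks which follow the link in (P2) have real part at least $\Re z+d_k/2$. As $h<\frac12$, Lemma \ref{lem:estimates} shows that the rest of this piece lies strictly to the right of $z$. The same applies to the later links, whose midpoints are further right. So all of $\Gamma_k$ after the link is strictly to the right of $z$. Pieces are palindromes, so likewise all of $\Gamma_k$ before the link is strictly to the left of $z$.

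A closed subpath of $\Gamma_k$ therefore contains no whole link, and lies in a piece. In particular its duration $t$ is less than $2$. By (P1), it gives a closed subpath of $\Gamma_{k+1}$ of duration $t/r_k\ge3t$. If $t>0$, this cannot be repeated indefinitely, and it cannot end at the straight zigzag $\Gamma_K$. So $\Gamma_0$, and hence $\Gamma_\bm$, is simple.

The curves $\Gamma_\bm$ and $\bar w-\Gamma_{\bm'}$ lie within distance $h/\lambda$ of $Z$ and of $\bar w-Z=Z-i\tan\delta$, respectively. The distance between these straight zigzags is $\sin\delta$. It exceeds $2h/\lambda$, because $\lambda\sin\delta=\sin2\delta>\sqrt2/2$.
\end{proof}

\subsection{Lines through a center}

Let $c$ be one of the centers \eqref{eq:centers}, of type $\sigma_0$, and let $\ell$ be the line through $c$ with inclination $\psi_0\in(0,\pi)$. Define
\begin{equation}\label{eq:psi}
\sigma_{k+1}=(-1)^{m_k-1}\sigma_k,\qquad\psi_{k+1}=\psi_k-\sigma_k\delta.
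\end{equation}
After $k$ applications of (P1), the point $c$ becomes a center of $\Gamma_k$ of type $\sigma_k$, and $\ell$ becomes a line through it with inclination $\psi_k$.

\begin{proposition}\label{prop:line}
Suppose that
\begin{equation}\label{eq:clear}
\sin\psi_{k+1}>0.57\qquad\text{and}\qquad\sin\psi_{k+1}+2\sin(2\psi_k-\psi_{k+1})>0.57
\end{equation}
for all $k\ge0$, or for $0\le k\le K$ if $\bm$ has finite length $K$. Then $\ell$ meets $\Gamma_\bm$ only at $c$.
\end{proposition}

\begin{proof}
Work in $\Gamma_k$ with the center at the origin. The corners of the skeleton to the right of the origin are
\[
\frac{\zeta^{\sigma_k}}{2\lambda}\qquad\text{and}\qquad\frac{\zeta^{\sigma_k}+2\zeta^{-\sigma_k}}{2\lambda},
\]
together with their translates by positive integers. The signed distance from the line to a point $z$ is $\Im(e^{i\psi_k}\bar z)$. For the two displayed corners, it equals the left sides of \eqref{eq:clear} divided by $2\lambda$. Translation by $1$ increases it by $\sin\psi_k>0$. So beyond its first corner, the skeleton stays at distance greater than $0.57/(2\lambda)$ from the line. By Lemma \ref{lem:estimates} and symmetry, the line misses every piece except the one centered at the origin.

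Now suppose that $\ell$ meets $\Gamma_\bm$ at time $t$, measured from $c$. By induction using (P1), the line at level $k$ meets the central piece of $\Gamma_k$ at time $t/(r_0\cdots r_{k-1})$. These times are bounded, so $t=0$ if $\bm$ is infinite. If $\bm$ has length $K$, the central piece of $\Gamma_K$ is a segment transverse to the line, and again $t=0$.
\end{proof}

\section{The octahedron}\label{sect:octa}

Here $\delta=\pi/6$, $\lambda=\sqrt3$ and $\nu=2$. One curved zigzag is enough, and its continued fraction is periodic.

\begin{proof}[Proof of Theorem \ref{thm:octa}]
The sequence $\bm=(2,2,2,\dots)$ is admissible. Its value is the positive root of $y=1/(2\sqrt3+y)$, so $[\bm]=2-\sqrt3$. Take $\Gamma=\Gamma_\bm$ with center $c=c_1(\bm)$, and $\Gamma'=Z$ with center $c'=w/2$. By \eqref{eq:u} and \eqref{eq:centers},
\[
u=i\tan\delta+\frac{2-\sqrt3}{2\sqrt3}+\frac12=\frac{1+i}{\sqrt3}.
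\]
Hence $\sqrt3\,|u|^2=2/\sqrt3=\nu\tan\delta$.

The line $\ell$ has inclination $\pi/4$. It meets the straight zigzag $\Gamma^-$ only once, because the edges of $\Gamma^-$ have inclination $\pm\pi/6$. For $\Gamma$ we have $\sigma_0=-1$, and every $m_k$ is even. So by \eqref{eq:psi}, the angles $\psi_k$ alternate between $\pi/4$ and $5\pi/12$. Thus $\sin\psi_{k+1}>0.7$, and $2\psi_k-\psi_{k+1}$ is $\pi/12$ or $7\pi/12$. Condition \eqref{eq:clear} holds, and $\ell$ meets $\Gamma$ only once by Proposition \ref{prop:line}. The other hypotheses of Proposition \ref{prop:criterion} follow from Propositions \ref{prop:limit} and \ref{prop:simple}.
\end{proof}

\section{The cube}\label{sect:cube}

Here $\delta=\pi/4$, $\lambda=\sqrt2$ and $\nu=3$. Since $\Im u=1$, Proposition \ref{prop:criterion} gives a regular tetrahedron if $\Re u$ equals
\[
\Delta=\sqrt{\sqrt3-1}=0.8555996\ldots.
\]
We divide the required displacement between the two zigzags (\S\ref{sect:sum}), and then check the line (\S\ref{sect:cubeproof}).

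\subsection{A sum of two continued fractions}\label{sect:sum}

\begin{proposition}\label{prop:sum}
Let $\tau=2\sqrt2\,(1-\Delta)=0.4084257\ldots$. There are infinite admissible sequences $\bm$ and $\bm'$ with $[\bm]+[\bm']=\tau$, such that $m_k$ and $m'_k$ are even whenever $k$ is odd. Moreover $|m_k|,|m'_k|\ge8$ for $k\ge1$.
\end{proposition}

\begin{proof}
We choose the terms alternately, writing $m_k=a_{2k}$ and $m'_k=a_{2k+1}$. Define
\[
t_0=a_0\lambda,\quad t_1=a_1\lambda,\quad t_{j+2}=a_{j+2}\lambda+\frac1{t_j},\qquad
g_0=g_1=1,\quad g_{j+2}=-\frac{g_j}{t_j^2}.
\]
The $t_j$ are the ratios of consecutive denominators of the convergents. By the usual formula for the difference of consecutive convergents, appending $a_j$ to its continued fraction changes the value by $g_j/t_j$. So the error after $j$ choices is given by $E_0=\tau$ and $E_{j+1}=E_j-g_j/t_j$. It is never zero, because the convergents lie in $\sqrt2\,\bQ$ and $\Delta$ is irrational.

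Put $s_j=g_j/E_j$ and $\rho_j=t_j-s_j$. Then
\begin{equation}\label{eq:error}
E_{j+1}=E_j\,\rho_j/t_j.
\end{equation}
Applying this twice gives $s_{j+2}=-s_jt_{j+1}/(t_j\rho_j\rho_{j+1})$. In terms of $C_j=s_js_{j+1}/t_j$, we obtain
\begin{equation}\label{eq:C}
C_{j+1}=-\frac{C_j}{\rho_j\rho_{j+1}},\qquad s_{j+1}=C_j\Big(1+\frac{\rho_j}{s_j}\Big).
\end{equation}

We begin with $a_0=3$ and $a_1=4$. Then $E_1=0.172723\ldots$ and $E_2=-0.004053\ldots$, so
\[
s_1=5.789\ldots,\qquad\rho_1=-0.1327\ldots,\qquad s_2=13.70\ldots,\qquad C_1>13.7.
\]
For $j\ge2$, we choose the integer $a_j$ to minimize $|\rho_j|$, subject to $a_j$ being even when $j\equiv2,3\pmod4$. The available values of $t_j$ form an arithmetic progression with difference $2\sqrt2$ or $\sqrt2$. Hence
\[
|\rho_j|\le\begin{cases}\sqrt2&\text{if }j\equiv2,3\pmod4,\\ 1/\sqrt2&\text{if }j\equiv0,1\pmod4.\end{cases}
\]

We check by induction that $|s_j|\ge13$ for $j\ge2$; this also ensures that $t_j\ne0$. First, $|C_2|>13.7/(0.133\sqrt2)>72$. For $j=2,3,4,5,\dots$, the products $|\rho_j\rho_{j+1}|$ are bounded by $2,1,\frac12,1$, repeated periodically. Every partial product of these bounds is at most $2$. So \eqref{eq:C} gives $|C_j|>36$ for all $j\ge2$, and then
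\[
|s_{j+1}|\ge36\Big(1-\frac{\sqrt2}{13}\Big)>13.
\]

For $j\ge2$ it follows that $|t_j|>11$ and $|a_j|\lambda\ge|t_j|-1/|t_{j-2}|>10$, so $|a_j|\ge8$. Thus both sequences are admissible, and $E_j\to0$ by \eqref{eq:error}.
\end{proof}

\subsection{The common net}\label{sect:cubeproof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Change the sign of every term of the sequences in Proposition \ref{prop:sum}. The new sequences have the same parities, and $[\bm]+[\bm']=2\lambda(\Delta-1)$. Take $\Gamma=\Gamma_\bm$ and $\Gamma'=\Gamma_{\bm'}$, with centers $c=c_1(\bm)$ and $c'=c_1(\bm')$. By \eqref{eq:u} and \eqref{eq:centers},
\[
u=i+\frac{[\bm]+[\bm']}{2\lambda}+1=\Delta+i.
\]
Hence $\sqrt3\,|u|^2=3=\nu\tan\delta$.

Let $\psi=\arg u$, so that $\cos\psi=0.6501\ldots$ and $\sin\psi=0.7598\ldots$. The half-turn $z\mapsto\bar w-z$ preserves the inclination of $\ell$. So we apply Proposition \ref{prop:line} to both $\Gamma$ and $\Gamma'$, with $\psi_0=\psi$ and $\sigma_0=-1$.

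By \eqref{eq:psi}, $\psi_1=\psi+\pi/4$. For odd $k$, the $k$-th term is even, so $\sigma_{k+1}=-\sigma_k$ and $\psi_{k+2}=\psi_k$. Therefore
\[
\psi_k=\psi+\frac\pi4\quad\text{for odd }k,\qquad\psi_k\in\Big\{\psi,\ \psi+\frac\pi2\Big\}\quad\text{for even }k.
\]
If $k$ is odd, then $\psi_{k+1}$ and $2\psi_k-\psi_{k+1}$ are $\psi$ and $\psi+\pi/2$ in some order, and both sines exceed $0.65$. If $k$ is even, then
\[
\sin\psi_{k+1}=\frac{\sin\psi+\cos\psi}{\sqrt2}>0.99,\qquad
|\sin(2\psi_k-\psi_{k+1})|=\frac{\sin\psi-\cos\psi}{\sqrt2}<0.08.
\]
In both cases \eqref{eq:clear} holds. So $\ell$ meets each of $\Gamma$ and $\Gamma^-$ exactly once. By Propositions \ref{prop:limit} and \ref{prop:simple}, the remaining hypotheses of Proposition \ref{prop:criterion} are satisfied.
\end{proof}

\section{Polygons and the remaining solids}\label{sect:polygons}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
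In the proof of Theorem \ref{thm:cube} or \ref{thm:octa}, replace each infinite sequence by its first $K$ terms. The zigzags become polygonal, and the vector $u_K$ given by \eqref{eq:u} tends to $u$. Only finitely many different inequalities \eqref{eq:clear} occurred in those proofs, and they were strict. So they hold with $\arg u_K$ in place of $\arg u$ when $K$ is large. Proposition \ref{prop:criterion} then gives a polygon which is a net of $P$.

Choose $v_K$ so that the triangle $0,u_K,v_K$ is isosceles with base $u_K$ and has area $\frac14\nu\tan\delta$. These triangles tend to an equilateral one. For large $K$ they are acute, and the polygon is a net of the corresponding tetrahedron. Rescaling completes the proof.
\end{proof}

\begin{remark}\label{rem:length}
The boundaries in Theorems \ref{thm:cube} and \ref{thm:octa} have infinite length. By (P2), the length of $J_k$ is at least $b_kx_k$ times the length of $J_{k+1}$, and every $J_k$ has length at least $1/\lambda$. For the octahedron, $b_kx_k=4(2-\sqrt3)>1.07$. For the cube and $k\ge1$, we have $n_k\ge8$ and $b_kx_k\ge(2n_k-1)/(\sqrt2\,n_k+\frac13)>1.2$.
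\end{remark}

\begin{remark}
The five triangles at a vertex of the icosahedron give a zigzag with $\delta=\pi/3$, and Lemma \ref{lem:step} still applies. But then $\ep+1+\bar\ep=0$, so a link and its two neighboring blocks form a closed loop, and the curves are not simple. The dodecahedron has no cap of this form. We do not know whether either solid shares a net with the regular tetrahedron.
\end{remark}

\end{document}
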